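\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Td{\mathbb{T}^d}

\title{Gaussian Estimates and Local Limit Theorems for Convolution Powers on $\Z^d$\\ \textit{A short proof by late truncation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the generalized Gaussian estimates and the local limit theorem to all orders that P. H. Alves, E. Randles, and J. M. Valdovinos obtained for convolution powers of complex functions on $\Z^d$. We show that the cumulant expansion of the $n$th power, summed to an order proportional to $n$, has an exponentially small error. This reduces every Gaussian bound to a bound on the Fourier transform of an entire function, so no local contour deformations are needed. Both steps follow from one majorant inequality for the symbols of the cumulant operators.
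\end{abstract}

\section{Introduction and Main Results}

In this article, we reprove the main results of Alves, Randles, and Valdovinos \cite{ARV} in their full generality. Those results describe the convolution powers of a complex function on $\Z^d$ by an expansion in ``heat'' kernels and their derivatives, with an error of Gaussian type. They build on one-dimensional work of P. Diaconis and L. Saloff-Coste \cite{DSC14}, J.-F. Coulombel and G. Faye \cite{CF22,CF24}, and L. Coeuret \cite{Co25}, and on the $d$-dimensional theory of Randles and Saloff-Coste \cite{RSC17}. Our approach is to continue the expansion far beyond the order asked for. Up to a negligible error, the remainder is then a finite sum of later terms of the same expansion, and this sum is estimated just as a single heat kernel is.

\medskip
\noindent We write $\N=\{0,1,2,\dots\}$, $\N_+=\N\setminus\{0\}$, and $\Td=\R^d/2\pi\Z^d$. For $\phi\in\ell^1(\Z^d)$, put $\widehat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$. The $n$-fold convolution $\phi^{(n)}=\phi*\cdots*\phi$ is given by
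\begin{equation}\label{eq:Inversion}
\phi^{(n)}(x)=\frac{1}{(2\pi)^d}\int_{\Td}\widehat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi .
\end{equation}
Let $\mathcal H_d^*$ be the class of $\phi$ such that $\widehat\phi$ extends holomorphically to a complex neighborhood of the torus and $\max_{\Td}|\widehat\phi|=1$. As is well known, the first condition says exactly that $\sum_x|\phi(x)|e^{\gamma|x|}<\infty$ for some $\gamma>0$. For $\phi\in\mathcal H_d^*$, let $\Omega(\phi)$ be the set of points of $\Td$ at which $|\widehat\phi|=1$.

\subsection{Positive-Homogeneous Polynomials and Their Attractors}

For a complex polynomial $P$ on $\R^d$, let $\Exp(P)$ be the set of real $d\times d$ matrices $E$ such that $P(t^E\xi)=tP(\xi)$ for all $t>0$ and $\xi\in\R^d$, where $t^E=e^{(\ln t)E}$. We call $P$ \textbf{positive-homogeneous} if $\Exp(P)$ is non-empty and $R=\Re P$ is positive on $\R^d\setminus\{0\}$. The Legendre-Fenchel transform of $R$ is
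\[
R^\#(v)=\sup_{\xi\in\R^d}\{v\cdot\xi-R(\xi)\},\qquad v\in\R^d .
\]
To state the theorems, we need a normal form from \cite[Proposition 1.2]{ARV}, which extends \cite[Proposition 2.2]{RSC17}. A brief proof is given in the appendix.

\begin{proposition}\label{prop:Normal}
If $P$ is positive-homogeneous, there are $A\in\mathrm{Gl}_d(\R)$ and $p_1,\dots,p_d\in\N_+$ such that $P(Aw)$ is a linear combination of monomials $w^\beta$ with $\sum_j\beta_j/(2p_j)=1$. For any such choice, the \textbf{homogeneous order} $\mu=\sum_j1/(2p_j)$ equals $\tr E$ for every $E\in\Exp(P)$.
\end{proposition}

\noindent Fix any such $A$ and $p_1,\dots,p_d$, and set
\[
m=\lcm(p_1,\dots,p_d),\qquad \kappa=(m/p_1,\dots,m/p_d),\qquad \Lambda(\beta)=\beta\cdot\kappa-2m .
\]
Let $\Upsilon$ be holomorphic near $0\in\Cx^d$, with $\Upsilon(\xi)=o(R(\xi))$ as $\xi\to0$ in $\R^d$. We refer to $(P,\Upsilon)$ as an \textbf{admissible pair}. Expand $\Upsilon(Aw)=\sum_\beta b_\beta w^\beta$. For fixed $w\in\R^d$, the value of $R$ at $A(s^{\kappa_1}w_1,\dots,s^{\kappa_d}w_d)$ is $s^{2m}R(Aw)$, and so $\sum_\beta b_\beta w^\beta s^{\beta\cdot\kappa}=o(s^{2m})$ as $s\downarrow0$. The coefficients of $1,s,\dots,s^{2m}$ therefore vanish for every real $w$. In other words,
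\begin{equation}\label{eq:Weights}
b_\beta=0\quad\text{unless}\quad\Lambda(\beta)\ge1 .
\end{equation}
For $n\in\N_+$, we may thus define polynomials $q^n_0=1,q^n_1,q^n_2,\dots$ by the following identity of formal power series in $s$:
\begin{equation}\label{eq:Generating}
\sum_{\lambda=0}^\infty q_\lambda^n(z)s^\lambda=\exp\Big(n\sum_\beta b_\beta w^\beta s^{\Lambda(\beta)}\Big),\qquad w=A^{-1}z .
\end{equation}
In terms of the complete Bell polynomials, $q_\lambda^n(z)=B_\lambda(nS_1(w),\dots,nS_\lambda(w))/\lambda!$, where $S_l(w)=l!\sum_{\Lambda(\beta)=l}b_\beta w^\beta$. Hence $Q_\lambda^n=q_\lambda^n(i\partial)$ is precisely the cumulant operator of \cite{ARV}. The \textbf{attractors} are the functions
\begin{equation}\label{eq:Attractor}
(Q_\lambda^nH_P^n)(y)=\frac1{(2\pi)^d}\int_{\R^d}q_\lambda^n(\xi)e^{-nP(\xi)}e^{-iy\cdot\xi}\,d\xi,\qquad y\in\R^d,
\end{equation}
the case $\lambda=0$ being the definition of the heat kernel $H_P^n$.

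\subsection{Hypotheses and Main Results}

The hypothesis on $\phi$ comes from \cite{RSC17}.

\begin{definition}
Let $\phi\in\mathcal H_d^*$. A point $\xi_0\in\Omega(\phi)$ is of \textbf{positive-homogeneous type} if there are $\alpha\in\R^d$ and an admissible pair $(P,\Upsilon)$ such that, for $\xi$ near $0$,
\begin{equation}\label{eq:Type}
\widehat\phi(\xi_0+\xi)=\widehat\phi(\xi_0)\exp\big(i\alpha\cdot\xi-P(\xi)+\Upsilon(\xi)\big).
\end{equation}
\end{definition}

\noindent In all three theorems below, \emph{we assume that $\phi\in\mathcal H_d^*$ and that all points of $\Omega(\phi)$ are of positive-homogeneous type}. Since \eqref{eq:Type} gives $|\widehat\phi(\xi_0+\xi)|=e^{-(1+o(1))R(\xi)}$, the compact set $\Omega(\phi)$ is discrete, and we list its points as $\xi_1,\dots,\xi_K$. The objects attached to $\xi_k$ are denoted by $\alpha_k$, $P_k$, $R_k$, $\Upsilon_k$, $\mu_k$, $m_k$, and $Q^n_{\lambda,k}$. For $n\in\N_+$ and $x\in\Z^d$, we abbreviate
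\[
\mathcal A^n_{\lambda,k}(x)=e^{-ix\cdot\xi_k}\widehat\phi(\xi_k)^n(Q^n_{\lambda,k}H^n_{P_k})(x-n\alpha_k),\qquad
G_k(n,x)=nR_k^\#\Big(\frac{x-n\alpha_k}{n}\Big).
\]
The first statement combines Theorems 1.8 and 1.9 of \cite{ARV}.

\begin{theorem}\label{thm:Gauss}
There are positive constants $L$, $M_0$, $M$, and $C$ such that, for $n\in\N_+$ and $x\in\Z^d$,
\[
|\phi^{(n)}(x)|\le
\begin{cases}
e^{-M_0(n+|x|)}&\text{if }|x|>Ln,\\[1ex]
\displaystyle\sum_{k=1}^K\frac{C}{n^{\mu_k}}\,e^{-MG_k(n,x)}&\text{if }|x|\le Ln .
\end{cases}
\]
If $\phi$ has finite support, the constants can be chosen so that the second bound holds for all $n$ and $x$.
\end{theorem}

\noindent The next is the local limit theorem, Theorem 1.11 of \cite{ARV}. Our statement is slightly stronger in that $M$ does not depend on the orders of accuracy.

\begin{theorem}\label{thm:LLT}
For each $L>0$, there is $M>0$ with the following property. Given $\lambda_1,\dots,\lambda_K\in\N$, there is $C>0$ such that
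\begin{equation}\label{eq:LLT}
\Big|\phi^{(n)}(x)-\sum_{k=1}^K\sum_{\lambda=0}^{\lambda_k}\mathcal A^n_{\lambda,k}(x)\Big|\le\sum_{k=1}^K\frac{C}{n^{\mu_k+(\lambda_k+1)/2m_k}}\,e^{-MG_k(n,x)}
\end{equation}
whenever $n\in\N_+$, $x\in\Z^d$, and $|x|\le Ln$. If $\phi$ has finite support, the same is true with no restriction on $|x|$.
\end{theorem}

\noindent We deduce both from the following theorem, which is proved without leaving the real domain.

\begin{theorem}\label{thm:Exp}
For every sufficiently small $\theta>0$, there are $C,c>0$ such that
\[
\Big|\phi^{(n)}(x)-\sum_{k=1}^K\ \sum_{0\le\lambda\le\theta n}\mathcal A^n_{\lambda,k}(x)\Big|\le Ce^{-cn}
\]
for all $n\in\N_+$ and $x\in\Z^d$.
\end{theorem}

\noindent Let us compare this route with the earlier ones. Gaussian decay comes from moving a Fourier integral into the complex domain. For finitely supported $\phi$ whose points $\xi_k$ share one drift and one polynomial, a single translation of the torus suffices \cite{RSC17}. In general, each $\xi_k$ calls for its own translation. In one dimension, this was handled by resolvent methods in \cite{CF22,Co25} and by local rectangular contours in \cite{CF24}. The proof in \cite{ARV} follows \cite{CF24}. It deforms the $d$ coordinates in turn, chooses the height of each rectangle by cases, estimates the $2d$ side integrals, and compares $R^\#$ with a sum of powers. It also bounds a Taylor remainder along these contours, using Fa\`a di Bruno's formula and derivative estimates for an auxiliary holomorphic function of $d+1$ variables.

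Theorem \ref{thm:Exp} makes all of these steps unnecessary. It replaces the contribution of each $\xi_k$ by an integral over all of $\R^d$ of a polynomial times $e^{-nP_k}$. These $K$ integrals can be translated independently, by any amount, and without boundary terms. What we need in exchange is a bound on $q_\lambda^n$ that is uniform in $\lambda$, and this comes from taking absolute values in \eqref{eq:Generating}.

\medskip
\noindent Several ingredients are borrowed. Truncating an asymptotic series at an order proportional to the large parameter is a classical device, familiar from the theory of analytic symbols and analytic stationary phase; see \cite{Sj82} and, for a recent account, \cite{De}. We have not found Theorem \ref{thm:Exp} in the literature on convolution powers, but it is an instance of that principle. The method of majorants goes back to Cauchy and is a standard way to bound Edgeworth polynomials \cite{BR76}. The translation argument is the one used for $H_P^n$ in \cite[Proposition 2.6]{RSC17}, and \eqref{eq:Coercive} below is a version of \cite[Proposition 8.13]{RSC17}. The localization near $\Omega(\phi)$, the absorption of exponentially small errors, and the treatment of the region $|x|>Ln$ follow \cite{Co25,CF24,ARV}. None of these results is assumed here.

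\subsection{An Example on $\Z^2$}

The introductory example of \cite{ARV} can be written as $\widehat\phi(\eta,\zeta)=\cos^4(\eta/2)-\sin^4(\zeta/2)$. Here $\xi_1=(0,0)$ and $\xi_2=(\pi,\pi)$. At $\xi_1$, the drift is zero, $P_1=\eta^2/2+\zeta^4/16$, $\mu_1=3/4$, and $m_1=2$. The operators $Q^n_{\lambda,1}$ vanish for odd $\lambda$, and $Q^n_{2,1}=-\frac n{96}\partial_y^6$. Since $\widehat\phi(\pi+\eta,\pi+\zeta)=-\widehat\phi(\zeta,\eta)$, the data at $\xi_2$ are obtained by exchanging the variables. With $T_N^n=\sum_{\lambda\le N}Q^n_{\lambda,1}H^n_{P_1}$, consider
\[
\phi^{(n)}(x,y)-T_N^n(x,y)-(-1)^{x+y+n}\,T_N^n(y,x).
\]
By Theorem \ref{thm:LLT}, this is $O(n^{-5/4})$ for $N=1$ and $O(n^{-7/4})$ for $N=3$, uniformly on $\Z^2$. By Theorem \ref{thm:Exp}, it is $O(e^{-cn})$ for $N=\lfloor\theta n\rfloor$.

\subsection{Article Structure}

Section \ref{sec:Main} derives the three theorems from two lemmas about a single admissible pair. Section \ref{sec:Prelim} contains a lower bound for $\Re P$ and the majorant inequality. The two lemmas are deduced from these in Section \ref{sec:Key}, and Proposition \ref{prop:Normal} is proved in the appendix. Throughout, $C$ and $c$ are positive constants that may change from line to line and never depend on $n$, $x$, or $y$.

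\section{Proofs of Theorems \ref{thm:Gauss}, \ref{thm:LLT}, and \ref{thm:Exp}}\label{sec:Main}

Let $(P,\Upsilon)$ be an admissible pair. The first lemma says that a long block of consecutive attractors obeys the bound expected of its first term. We use the convention $0^0=1$.

\begin{lemma}\label{lem:Block}
There are $\theta_0,M,C>0$ such that
\[
\Big|\sum_{\lambda=N}^{N'}(Q_\lambda^nH_P^n)(y)\Big|\le\frac{C}{n^\mu}\Big(\frac{N}{\theta_0n}\Big)^{N/2m}e^{-nMR^\#(y/n)}
\]
for all $n\in\N_+$, $y\in\R^d$, and integers $0\le N\le N'\le N+\theta_0n$.
\end{lemma}

\begin{lemma}\label{lem:Local}
Let $0<\theta\le\theta_0$. For every sufficiently small $r>0$, there are $C,c>0$ such that
\[
\Big|\frac1{(2\pi)^d}\int_{|\xi|<r}e^{-nP(\xi)+n\Upsilon(\xi)}e^{-iy\cdot\xi}\,d\xi-\sum_{0\le\lambda\le\theta n}(Q_\lambda^nH_P^n)(y)\Big|\le Ce^{-cn}
\]
for all $n\in\N_+$ and $y\in\R^d$.
\end{lemma}

\noindent We also use the following elementary facts, which are verified in Lemma \ref{lem:Coercive}:
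\begin{equation}\label{eq:LF}
R^\#\text{ is non-negative and bounded on bounded sets,}\qquad\inf_{|v|\ge1}R^\#(v)>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Exp}]
Take $\theta$ and $r$ small enough that Lemma \ref{lem:Local} applies to every $(P_k,\Upsilon_k)$ and the open balls of radius $r$ about the points $\xi_k$ are embedded and disjoint in $\Td$. Off these balls, $|\widehat\phi|\le e^{-c}$ by compactness, so that region contributes at most $e^{-cn}$ to \eqref{eq:Inversion}. By \eqref{eq:Type}, the $k$th ball contributes
\[
\frac{e^{-ix\cdot\xi_k}\widehat\phi(\xi_k)^n}{(2\pi)^d}\int_{|\xi|<r}e^{-nP_k(\xi)+n\Upsilon_k(\xi)}e^{-i(x-n\alpha_k)\cdot\xi}\,d\xi .
\]
Now apply Lemma \ref{lem:Local} with $y=x-n\alpha_k$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
We allow $\lambda_k=-1$, for which the inner sum in \eqref{eq:LLT} is empty, and put $N_k=\lambda_k+1\in\N$. Let $\mathcal R^n(x)$ be the difference on the left of \eqref{eq:LLT}. Apply Lemma \ref{lem:Block} to each $(P_k,\Upsilon_k)$, and let $M_*$ be the least of the resulting constants $M$. Fix $\theta$, no larger than any of the resulting $\theta_0$, for which Theorem \ref{thm:Exp} holds.

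Suppose that $|x|\le Ln$ and $\theta n\ge\max_kN_k$. By Theorem \ref{thm:Exp} and then Lemma \ref{lem:Block},
\[
|\mathcal R^n(x)|\le\sum_{k=1}^K\Big|\sum_{N_k\le\lambda\le\theta n}\mathcal A^n_{\lambda,k}(x)\Big|+Ce^{-cn}
\le\sum_{k=1}^K\frac{C}{n^{\mu_k+N_k/2m_k}}\,e^{-M_*G_k(n,x)}+Ce^{-cn}.
\]
By \eqref{eq:LF}, we have $G_1(n,x)\le Tn$ for some $T=T(L)>0$. With $M=\min\{M_*/2,\,c/(2T)\}$,
\[
e^{-cn}\le e^{-cn/2}e^{-MG_1(n,x)}\le\frac{C}{n^{\mu_1+N_1/2m_1}}\,e^{-MG_1(n,x)},
\]
and \eqref{eq:LLT} follows. Only finitely many pairs $(n,x)$ have $|x|\le Ln$ and $\theta n<\max_kN_k$, and they are covered by enlarging $C$. Note that $M$ does not depend on the $N_k$.

If $\phi$ has finite support, choose $L\ge1+\max_k|\alpha_k|$ so that $\phi(y)=0$ for $|y|>L$. It remains to treat $|x|>Ln$. There $\phi^{(n)}(x)=0$, and $|x/n-\alpha_k|\ge1$, so that $G_k(n,x)\ge c'n$ for some $c'>0$ by \eqref{eq:LF}. Applying Lemma \ref{lem:Block} with $N=N'=\lambda$ to each of the finitely many terms of $\mathcal R^n$, we get
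\[
|\mathcal R^n(x)|\le C\sum_{k=1}^Ke^{-M_*G_k(n,x)}\le Ce^{-M_*c'n/2}\sum_{k=1}^Ke^{-MG_k(n,x)},
\]
which implies \eqref{eq:LLT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gauss}]
Choose $\gamma,a>0$ with $\sum_y|\phi(y)|e^{\gamma|y|}\le e^a$. The weight $e^{\gamma|y|}$ is submultiplicative, so $|\phi^{(n)}(x)|\le e^{an-\gamma|x|}$. If $L=4a/\gamma$ and $|x|>Ln$, this is at most $e^{-an-\gamma|x|/2}$, which gives the first bound. The other assertions are the case $\lambda_1=\dots=\lambda_K=-1$ of the preceding proof.
\end{proof}

\section{Two Preliminary Estimates}\label{sec:Prelim}

In this section and the next, an admissible pair $(P,\Upsilon)$ is fixed. For $z\in\Cx^d$, we write $z=\xi-i\nu$ with $\xi,\nu\in\R^d$, and we set
\[
w=A^{-1}z,\qquad \rho(z)=\max_{1\le j\le d}|w_j|^{2p_j}.
\]
Because $A$ is real, $\rho(\xi)\le\rho(z)$.

\begin{lemma}\label{lem:Coercive}
There are $\epsilon>0$ and $C_0\ge4\epsilon$ such that
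\begin{equation}\label{eq:Coercive}
\Re P(z)\ge4\epsilon\rho(z)-C_0\rho(\nu)\qquad\text{for all }z=\xi-i\nu\in\Cx^d .
\end{equation}
In particular, $R\ge4\epsilon\rho$ on $\R^d$. Moreover, \eqref{eq:LF} holds.
\end{lemma}

\begin{proof}
For $t>0$, the dilation $w_j\mapsto t^{1/2p_j}w_j$ multiplies each of $P(z)$, $\rho(z)$, and $\rho(\nu)$ by $t$. It is therefore enough to prove \eqref{eq:Coercive} on the compact set $\{\rho=1\}$. Choose $\epsilon$ so that $R>4\epsilon$ at the real points of this set. The compact set $\{\rho=1,\ \Re P\le4\epsilon\}$ then contains no real point. On it, $(4\epsilon-\Re P(z))/\rho(\nu)$ is continuous, and hence at most some $C_0\ge4\epsilon$. On the rest of $\{\rho=1\}$, the inequality is trivial.

Since $\rho\ge\max_j|w_j|^2-1$, we obtain $R(\xi)\ge c|\xi|^2-C$. Together with $R(0)=0$, this gives $0\le R^\#(v)\le C+|v|^2/(4c)$. Also, $R$ has no terms of degree less than two. Testing the supremum at $\xi=sv/|v|$ gives $R^\#(v)\ge s-Cs^2$ for $|v|\ge1$ and $0<s\le1$, and this is positive for a small fixed $s$.
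\end{proof}

\noindent We keep this $\epsilon$ from now on. By \eqref{eq:Weights}, we can fix $\delta>0$ so small that $\sum_\beta b_\beta w^\beta$ converges absolutely to $\Upsilon(Aw)$ on the polydisc $\{|w_j|\le\delta^{\kappa_j},\ 1\le j\le d\}$, and
\begin{equation}\label{eq:Delta}
\sum_\beta|b_\beta|\delta^{\Lambda(\beta)}\le\epsilon .
\end{equation}
Put $u(z)=\rho(z)^{1/2m}/\delta$, so that the polydisc is $\{u\le1\}$. Although $\Upsilon$ is defined only near the origin, the following inequality holds for $z$ of any size.

\begin{lemma}\label{lem:Majorant}
For all $n\in\N_+$ and $z\in\Cx^d\setminus\{0\}$,
\begin{equation}\label{eq:Majorant}
\sum_{\lambda=0}^\infty\frac{|q_\lambda^n(z)|}{u(z)^\lambda}\le e^{\epsilon n\rho(z)} .
\end{equation}
If moreover $u(z)\le1$, then $\sum_\lambda q_\lambda^n(z)=e^{n\Upsilon(z)}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(z)$ and $u=u(z)$. From $|w_j|\le\rho^{\kappa_j/2m}$, we get $|w^\beta|\le\rho^{\beta\cdot\kappa/2m}=\rho\cdot(\delta u)^{\Lambda(\beta)}$. The exponential series has positive coefficients, so \eqref{eq:Generating} with $s=1/u$ yields
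\[
\sum_\lambda|q_\lambda^n(z)|u^{-\lambda}\le\exp\Big(n\sum_\beta|b_\beta w^\beta|u^{-\Lambda(\beta)}\Big)\le\exp\Big(n\rho\sum_\beta|b_\beta|\delta^{\Lambda(\beta)}\Big).
\]
By \eqref{eq:Delta}, this proves \eqref{eq:Majorant}. If $u\le1$, both series in \eqref{eq:Generating} converge absolutely at $s=1$, and evaluating there gives the last assertion.
\end{proof}

\section{Proofs of Lemmas \ref{lem:Block} and \ref{lem:Local}}\label{sec:Key}

\begin{proof}[Proof of Lemma \ref{lem:Block}]
Set $\theta_0=\epsilon\delta^{2m}$ and $M=4\epsilon/C_0\le1$. Given $n$, $N$, and $N'$ as in the statement, put
\[
F(z)=e^{-nP(z)}\sum_{\lambda=N}^{N'}q_\lambda^n(z),\qquad\omega=\Big(\frac N{\theta_0n}\Big)^{N/2m}.
\]
For $z\ne0$, write $u=u(z)$ and $\tau=\epsilon n\rho(z)=\theta_0nu^{2m}$. We use the inequality $s\le e^s$ with $s=u^{2m}$ and, if $N\ge1$, with $s=\tau/N$. For $N\le\lambda\le N'$, it gives
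\[
u^{\lambda-N}\le e^{(\lambda-N)u^{2m}}\le e^\tau\qquad\text{and}\qquad u^N=\Big(\frac\tau{\theta_0n}\Big)^{N/2m}\le\omega e^\tau .
\]
Thus $u^\lambda\le\omega e^{2\tau}$ throughout the block, and \eqref{eq:Majorant} shows that $\sum_{\lambda=N}^{N'}|q_\lambda^n(z)|\le\omega e^{3\tau}$. By \eqref{eq:Coercive}, we also have $|e^{-nP(z)}|\le e^{-4\tau+C_0n\rho(\nu)}$. Since $\tau\ge\epsilon n\rho(\xi)$,
\begin{equation}\label{eq:F}
|F(\xi-i\nu)|\le\omega\exp\big(-\epsilon n\rho(\xi)+C_0n\rho(\nu)\big)\qquad\text{for all }\xi,\nu\in\R^d,
\end{equation}
the point $z=0$ being included by continuity.

The function $F$ is entire and, by \eqref{eq:F}, decays rapidly in $\xi$, uniformly for bounded $\nu$. By Cauchy's theorem, we may translate its Fourier integral from $\R^d$ to $\R^d-i\nu$ for any $\nu\in\R^d$. Hence
\[
\Big|\int_{\R^d}F(\xi)e^{-iy\cdot\xi}\,d\xi\Big|
=e^{-y\cdot\nu}\Big|\int_{\R^d}F(\xi-i\nu)e^{-iy\cdot\xi}\,d\xi\Big|
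\le\omega\,e^{-y\cdot\nu+C_0n\rho(\nu)}\int_{\R^d}e^{-\epsilon n\rho(\xi)}\,d\xi .
\]
The substitution $w_j\mapsto n^{-1/2p_j}w_j$ shows that the last integral equals $Cn^{-\mu}$. Now take $\nu=M\eta$ with $\eta\in\R^d$. Since $M\le1$ and $2p_j\ge2$,
\[
C_0\rho(M\eta)\le C_0M^2\rho(\eta)=4\epsilon M\rho(\eta)\le MR(\eta).
\]
In view of \eqref{eq:Attractor}, we have shown that
\[
\Big|\sum_{\lambda=N}^{N'}(Q_\lambda^nH_P^n)(y)\Big|\le\frac{C\omega}{n^\mu}\exp\Big(-nM\Big(\frac yn\cdot\eta-R(\eta)\Big)\Big)
\]
for every $\eta\in\R^d$. Taking the infimum over $\eta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Local}]
Let $F$ be as in the preceding proof, with $N=0$ and $N'=\lfloor\theta n\rfloor$, so that $\omega=1$. Let $r$ be small enough that $u\le1/2$ on $\{|\xi|<r\}$. By \eqref{eq:Attractor}, the quantity to be estimated is at most
\[
\int_{|\xi|<r}\big|e^{-nP(\xi)+n\Upsilon(\xi)}-F(\xi)\big|\,d\xi+\int_{|\xi|\ge r}|F(\xi)|\,d\xi .
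\]
For $0<|\xi|<r$, Lemma \ref{lem:Majorant} and the inequality $R\ge4\epsilon\rho$ bound the first integrand by
\[
e^{-nR(\xi)}\sum_{\lambda>\theta n}|q_\lambda^n(\xi)|\le e^{-nR(\xi)}\,2^{-\theta n}e^{\epsilon n\rho(\xi)}\le2^{-\theta n}.
\]
By \eqref{eq:F}, the second integrand is at most $e^{-\epsilon n\rho(\xi)}\le e^{-c(n-1)}e^{-\epsilon\rho(\xi)}$, where $c=\epsilon\inf_{|\xi|\ge r}\rho(\xi)>0$. As $e^{-\epsilon\rho}$ is integrable on $\R^d$, both integrals are exponentially small in $n$.
\end{proof}

\appendix
\section{Appendix: The Normal Form}

\begin{proof}[Proof of Proposition \ref{prop:Normal}]
Take $E\in\Exp(P)$ and let $\mathcal L=(Ez)\cdot\nabla$ act on complex polynomials. Differentiating $P(t^Ez)=tP(z)$ at $t=1$ gives $\mathcal LP=P$. The operator $\mathcal L$ preserves the space of complex linear forms. Choose a basis $\ell_1,\dots,\ell_d$ of this space consisting of generalized eigenvectors, with eigenvalues $a=(a_1,\dots,a_d)$. By the Leibniz rule, $\ell^\beta=\ell_1^{\beta_1}\cdots\ell_d^{\beta_d}$ is a generalized eigenvector with eigenvalue $\beta\cdot a$. These products form a basis of the polynomials, so $P$ is a combination of those with $\beta\cdot a=1$.

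For $\sigma\in\R$, let $V_\sigma$ be the span of the $\ell_j$ with $\Re a_j=\sigma$. Since $E$ is real, $V_\sigma$ is stable under conjugation of coefficients, and so it has a basis of real forms. Together, these bases give real coordinates $w=A^{-1}z$, with $w_j\in V_{\sigma_j}$, say. Let $D=\diag(\sigma_1,\dots,\sigma_d)$. The substitution $w\mapsto t^Dw$ multiplies every member of $V_\sigma$ by $t^\sigma$, and therefore multiplies $\ell^\beta$ by $t^{\Re(\beta\cdot a)}$. Consequently,
\begin{equation}\label{eq:Diagonal}
P(At^Dw)=tP(Aw)\qquad\text{for all }t>0 .
\end{equation}
Take $w=e_j$, the $j$th standard basis vector. As $R(Ae_j)>0$, we find that $\sigma_j\ne0$ and that $R(sAe_j)=s^{1/\sigma_j}R(Ae_j)$ for $s>0$. The left side is a polynomial in $s$ that is positive for all real $s\ne0$. Hence $1/\sigma_j=2p_j$ for some $p_j\in\N_+$, and comparing coefficients in \eqref{eq:Diagonal} gives the normal form.

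Finally, consider any such normal form. The matrix $A\diag(1/(2p_1),\dots,1/(2p_d))A^{-1}$ lies in $\Exp(P)$ and has trace $\mu$. By Lemma \ref{lem:Coercive}, whose proof uses only the normal form, $e^{-R}$ is integrable. For every $E\in\Exp(P)$, a change of variables gives $\int e^{-tR}=t^{-\tr E}\int e^{-R}$. All members of $\Exp(P)$ therefore have the same trace.
\end{proof}

\end{document}
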